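\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\PPo}{\mathbf{P}^\omega}
\newcommand{\EEo}{\mathbf{E}^\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\mathfrak{d}}
\newcommand{\Ah}{A_{\mathrm{hom}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\nopagebreak\smallskip}

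\begin{document}

\title[Decoupling and Monte Carlo approximation]{A decoupling inequality for
random networks and Monte Carlo approximation of homogenized coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective diffusivity of a random walk among i.i.d.\ uniformly elliptic
conductances on $\Z^d$ can be approximated by the empirical mean square
displacement of $n$ independent walks at time $t$. We give a short proof of the
error estimate of Gloria and Mourrat for this method, with the factor $\ln t$
in dimension $2$ in place of an unspecified power of $\ln t$. The proof uses no
elliptic regularity theory, no heat kernel bounds, no logarithmic Sobolev
inequality and no spectral analysis of the environment process. Its main step
is an inequality, valid on every finite graph, which bounds the correlation of
the squares of two electric fields by the value it would take if the fields
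were independent. This inequality follows from the energy estimate and
Gronwall's lemma.
\end{abstract}

\maketitle

\section{Main result and structure of the proof}

\subsection{Main result}

Let $d\ge2$, and let each unoriented nearest-neighbor edge $e$ of $\Z^d$ carry
a conductance $\om_e$. The law of the environment $\om=(\om_e)$ is denoted by
$\P$. As in \cite{GM}, it is subject to two conditions:
\begin{itemize}
\item[(A1)] the variables $\om_e$ are independent, with a common law $\nu$;
\item[(A2)] $\nu$ is supported in $[\alpha,\beta]$, where
$0<\alpha<\beta<\infty$.
\end{itemize}
On large scales the network behaves like a homogeneous conductor, described by
a deterministic matrix $\Ah$. This matrix can be read off from a random walk.

Set $p_\om(x)=\sum_{|z|=1}\om_{x,x+z}$ and $p(\om)=p_\om(0)$. Under $\PPo_0$,
let $(Y(t))_{t\in\mathbb N}$ be the Markov chain started at $0$ which jumps
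from $x$ to a neighbor $y$ with probability $\om_{x,y}/p_\om(x)$. Define the
tilted law $\mathrm d\tP=(p/\E[p])\,\mathrm d\P$ and the averaged measures
$\P_0=\P\PPo_0$ and $\tP_0=\tP\PPo_0$. For a fixed unit vector $\xi\in\R^d$,
put
\begin{equation}\label{e:sigma}
\sigma_t^2=\frac1t\,\tE_0\big[(\xi\cdot Y(t))^2\big],
\qquad
\sigma^2=\frac{2\,\xi\cdot\Ah\xi}{\E[p]} .
\end{equation}
The qualitative theory of Kipnis and Varadhan \cite{KV} (see also
\cite[Theorems 2.1 and 4.5]{DFGW}) gives
\begin{equation}\label{e:KV}
\lim_{t\to\infty}\sigma_t^2=\sigma^2 .
\end{equation}
We need nothing else about $\Ah$, and the reader may take \eqref{e:KV} as the
definition of $\sigma^2$.

Let $(\om^{(k)},Y^{(k)})_{k\ge1}$ be independent copies of $(\om,Y)$ under
$\P_0$, with joint law $\P_0^\otimes$. The Monte Carlo method, which goes back
to Papanicolaou \cite{Pap}, estimates $\sigma^2$ by
\begin{equation}\label{e:estimator}
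\hat A_n(t)=\frac1n\sum_{k=1}^n
\frac{p(\om^{(k)})\,(\xi\cdot Y^{(k)}(t))^2}{t\,\E[p]} .
\end{equation}
Its mean is $\sigma_t^2$. Write
\[
\mu_d(t)=\begin{cases}\ln t&\text{if }d=2,\\ 1&\text{if }d>2.\end{cases}
\]
The purpose of this article is to give a short proof of the following theorem.

\begin{theorem}\label{t:main}
Assume \textup{(A1)} and \textup{(A2)}. There are constants $C,c>0$, depending
only on $d$ and $\beta/\alpha$, such that for all integers $n\ge1$, $t\ge2$,
all $\eps>0$, and either choice of sign,
\begin{equation}\label{e:main1}
\P_0^\otimes\Big[\pm\big(\hat A_n(t)-\sigma^2\big)\ge
\frac{C\mu_d(t)+\eps}{t}\Big]
\le\exp\Big(-\frac nc\min\Big\{\frac{\eps^2}{t^2},\frac\eps t\Big\}\Big).
\end{equation}
In particular, as soon as $t\ge\max\{2,\eps\}$,
\begin{equation}\label{e:main2}
\P_0^\otimes\Big[\big|\hat A_n(t)-\sigma^2\big|\ge
\frac{C\mu_d(t)+\eps}{t}\Big]
\le2\exp\Big(-\frac{n\eps^2}{c\,t^2}\Big).
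\end{equation}
\end{theorem}

This is the main theorem of Gloria and Mourrat \cite[Theorem 1.1]{GM}. They
have $\mu_2(t)=\ln^qt$ for some $q=q(\alpha,\beta)$ and conjecture that $q=1$
is the right exponent. The corrector bound that corresponds to $q=1$ was later
proved by Gloria, Neukamm and Otto \cite{GNO}, so the novelty here lies in the
proof and not in the exponent.

\begin{remark}\label{r:two}
In \cite{GM} the two tails are estimated separately, but \eqref{e:main2} is
printed without the factor $2$. Whenever the right-hand side of
\eqref{e:main2} is at most $1/2$, this factor is absorbed by doubling $c$.
It cannot be dropped for all values of the parameters. Indeed, let all
conductances equal $1$, and take $\xi=\ee_1$, $n=\eps=1$ and $t=dk(k+1)$. Then
$t\hat A_1(t)$ is a perfect square while $t\sigma^2=k(k+1)$, so that
$t|\hat A_1(t)-\sigma^2|\ge k$. For all large $k$ the probability in
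\eqref{e:main2} therefore equals $1$, whatever the values of $C$ and $q$, and
it exceeds $\exp(-1/(ct^2))$.
\end{remark}

\subsection{Structure of the proof}

We split the error into a deterministic and a centered part, as in \cite{GM}.
Theorem \ref{t:main} is an immediate consequence of the two bounds
\begin{gather}
|\sigma_t^2-\sigma^2|\le C\mu_d(t)/t,\label{e:sys}\\
\P_0^\otimes\big[\pm(\hat A_n(t)-\sigma_t^2)\ge\delta\big]
\le\exp\big(-n\min\{\delta^2,\delta\}/c\big),\label{e:fluc}
\end{gather}
the second being applied with $\delta=\eps/t$ (Theorems \ref{t:sys} and
\ref{t:fluc}). Estimate \eqref{e:fluc} is routine. We prove it in Section
\ref{s:fluc}, using the forward--backward martingale decomposition of Lyons
and Zheng \cite{LZ} instead of heat kernel bounds.

The difficulty lies in \eqref{e:sys}. In Section \ref{s:sys} we compare the
times $t$ and $2t$ on a torus of side $5t$. By the time-reversal argument of
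\cite{DFGW}, the question reduces to a bound on the variance of the periodic
corrector $\phi$. Since the work of Naddaf and Spencer \cite{NS} and Gloria
and Otto \cite{GO}, the usual first step toward such a bound has been an
inequality of Efron--Stein type, which gives
\begin{equation}\label{e:intro}
\E[\phi(0)^2]\lesssim\sum_e\E\big[U_e^2\,V_e^2\big].
\end{equation}
Here $U=\xi+\nabla\phi$, and $V$ is the gradient of the Green function. Energy
estimates give optimal bounds on $\E[U_e^2]$ and on $\sum_eV_e^2$. The
obstacle is that $U$ and $V$ depend on the same environment.

Earlier proofs separate the two factors by H\"older's inequality. This calls
for high moments of $U$, and for more than square summability of $V$. In
\cite{GO}, and in its adaptation in \cite{GM}, these come from a Caccioppoli
inequality in probability, De Giorgi--Nash--Moser theory and Meyers estimates.
In \cite{GNO} they rest on estimates for the parabolic Green function. The
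most direct route we know of is that of Ben-Artzi, Marahrens and Neukamm
\cite{BMN}. It combines a logarithmic Sobolev inequality with weighted
estimates on $V$, which for $d=2$ require a discrete weighted
Calder\'on--Zygmund theorem. The recent proof of Gloria and Qi \cite{GQ}, which
allows degenerate conductances, relies on large-scale Meyers estimates and a
buckling argument.

We show in Section \ref{s:dec} that the dependence can simply be ignored, at
the cost of a constant: on every finite graph,
\[
\sum_e\E[U_e^2V_e^2]\lesssim\sum_e\E[U_e^2]\,\E[V_e^2].
\]
To see this, we compute $V$ in a partly resampled environment and control the
derivative with respect to the resampling probability. After that, the two
energy estimates suffice.

Several ingredients of Section \ref{s:dec} are borrowed. The formula for the
effect of changing one conductance is classical; versions of it appear in
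\cite{NS,GO,Ros}. Marahrens and Otto \cite{MO} observed that the elementary
$\ell^2$ bound \eqref{e:H}, together with a logarithmic Sobolev inequality,
improves the stochastic integrability of a gradient. Bella and Otto
\cite[Section 3]{BO} cast this as a differential inequality in the exponent of
the moment, and our argument is modeled on theirs. Differentiating a
correlation in the resampling probability is a standard device in the study of
noise sensitivity; see for instance \cite{TV}. The closest result on general
graphs is due to Rossignol \cite{Ros}, who proved that effective resistances
are stable under resampling, and obtained the order of the variance of the
effective conductance of the torus. He points out that his method does not
give the integrability of the corrector. To our knowledge, the inequality for
two different fields and its use in \eqref{e:intro} are new.

Apart from \eqref{e:KV}, the only results we quote are the Efron--Stein and
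Azuma inequalities. Both are stated where they are used.

\medskip\noindent\textit{Notation.}
Dividing all conductances by $\alpha$ changes neither the law of $Y$ nor the
ratio $p/\E[p]$. We thus assume from now on that $\alpha=1$, so that
$1/\beta\le p/\E[p]\le\beta$. The symbol $\lesssim$ means $\le$ up to a factor
depending only on $d$ and $\beta$. The canonical basis of $\R^d$ is $(\ee_i)$,
and translations act by $(\theta_x\om)_{y,z}=\om_{x+y,x+z}$. For functions on
a finite set, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the unnormalized
Euclidean scalar product and norm.

\section{A decoupling inequality for random networks}\label{s:dec}

In this section the lattice plays no role. Consider a finite connected graph
with edge set $\B$, and give each edge an orientation $e=(e_-,e_+)$. For a
function $u$ on the vertices, let $\nabla u(e)=u(e_+)-u(e_-)$, and let
$\nabla^*$ be the adjoint of $\nabla$. An environment $\om\in[1,\beta]^\B$
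acts on $\R^\B$ by multiplication.

The operator $\nabla^*\om\nabla$ is invertible on the space of functions with
zero sum. Hence, given $\zeta\in\R^\B$ and a function $h$ on the vertices with
zero sum, there is a unique $u^\om$ with zero sum such that
\begin{equation}\label{e:field}
\nabla^*\om(\zeta+\nabla u^\om)=h .
\end{equation}
We call $U(\om)=\zeta+\nabla u^\om\in\R^\B$ the \emph{field} with data
$(\zeta,h)$, and $u^\om$ its \emph{potential}. The data never depend on $\om$.
A field is a continuous, hence bounded, function of $\om$.

\begin{theorem}\label{t:dec}
Let $(\om_e)_{e\in\B}$ be independent with common law $\nu$ on $[1,\beta]$.
For any two fields $U$ and $V$,
\begin{equation}\label{e:dec}
\sum_{e\in\B}\E\big[U_e^2V_e^2\big]
\le \exp(8\beta^4)\sum_{e\in\B}\E\big[U_e^2\big]\,\E\big[V_e^2\big].
\end{equation}
\end{theorem}

We first describe how a field responds to a change of one conductance. For
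$f\in\B$, let $g_f^\om$ be the solution with zero sum of
$\nabla^*\om\nabla g_f^\om=\nabla^*\one_f$, and set
\[
H^\om(e,f)=\nabla g_f^\om(e)=\la\nabla g_e^\om,\om\nabla g_f^\om\ra .
\]
The last expression shows that $H^\om$ is symmetric. Since $\om\ge1$, it also
gives $\|\nabla g_f^\om\|^2\le H^\om(f,f)\le\|\nabla g_f^\om\|$. Therefore
\begin{equation}\label{e:H}
\sum_{e\in\B}H^\om(e,f)^2=\sum_{e\in\B}H^\om(f,e)^2\le1
\qquad\text{for all }f\text{ and }\om.
\end{equation}

\begin{lem}\label{l:edge}
Let $U$ be a field with potential $u$. If $\om,\om'\in[1,\beta]^\B$ agree
outside the edge $f$, then for every $e\in\B$,
\begin{gather}
u^{\om'}-u^\om=(\om_f-\om'_f)\,U_f(\om')\,g_f^\om,\label{e:pot}\\
|U_e(\om')-U_e(\om)|\le\beta\,|H^\om(e,f)|\,|U_f(\om')|,\label{e:inc}\\
|U_f(\om')|\le\beta\,|U_f(\om)|.\label{e:comp}
\end{gather}
\end{lem}

\begin{proof}
Since $\nabla^*\om U(\om)=h=\nabla^*\om'U(\om')$, we have
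\[
\nabla^*\om\nabla(u^{\om'}-u^\om)=\nabla^*(\om-\om')U(\om')
=(\om_f-\om_f')\,U_f(\om')\,\nabla^*\one_f ,
\]
which proves \eqref{e:pot}. Taking the gradient at $e$ gives
\[
U_e(\om')-U_e(\om)=(\om_f-\om'_f)\,H^\om(e,f)\,U_f(\om'),
\]
and \eqref{e:inc} follows. For $e=f$, the bounds $|\om_f-\om_f'|\le\beta-1$
and $|H^\om(f,f)|\le1$ yield $|U_f(\om)|\le\beta|U_f(\om')|$. Exchanging $\om$
and $\om'$ gives \eqref{e:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
Let $a,b$ be independent with law $\nu$. For $s\in[0,1]$, consider the measure
\[
m_s=(1-s)\,\mathrm{Law}(a,a)+s\,\mathrm{Law}(a,b).
\]
Let $(\om,\eta)$ be a pair of environments, independent of $(a,b)$, such that
the couples $(\om_e,\eta_e)$ are independent with law $m_s$. We write $\E_s$
for the expectation over $\om,\eta,a,b$, and define
\[
F(s)=\sum_e\E_s\big[U_e(\om)^2\,V_e(\eta)^2\big].
\]
This is a polynomial in $s$, and \eqref{e:dec} reads
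$F(0)\le\exp(8\beta^4)F(1)$.

\step{1}{The derivative of $F$.}
Let $\om^{f,a}$ be $\om$ with its value at $f$ replaced by $a$. For given $e$
and $f$, abbreviate
\[
U^a=U_e(\om^{f,a}),\quad U^b=U_e(\om^{f,b}),\quad
V^a=V_e(\eta^{f,a}),\quad V^b=V_e(\eta^{f,b}).
\]
We differentiate the product measure $m_s^{\otimes\B}$ one factor at a time,
and then use the symmetry between $a$ and $b$:
\begin{align*}
-F'(s)&=\sum_{e,f}\E_s\big[(U^aV^a)^2-(U^aV^b)^2\big]\\
&=\frac12\sum_{e,f}\E_s\Big[\big((U^a)^2-(U^b)^2\big)
\big((V^a)^2-(V^b)^2\big)\Big].
\end{align*}
For all real numbers $x,y,z,w$,
\[
(x^2-y^2)(z^2-w^2)=2(xz+yw)(x-y)(z-w)-(x-y)^2(z-w)^2 .
\]
Discarding the last term and using the symmetry once more, we obtain
\begin{equation}\label{e:der}
-F'(s)\le2\sum_{e,f}\E_s\big[U^aV^a\,(U^a-U^b)(V^a-V^b)\big].
\end{equation}

\step{2}{The differential inequality.}
Apply \eqref{e:inc} to the pair $(\om^{f,a},\om^{f,b})$, and to the pairs
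$(\eta,\eta^{f,a})$ and $(\eta,\eta^{f,b})$. Together with \eqref{e:comp},
this gives
\[
|U^a-U^b|\le\beta^2\,|H^{\om^{f,a}}(e,f)|\,|U_f(\om)|,
\qquad
|V^a-V^b|\le2\beta^2\,|H^\eta(e,f)|\,|V_f(\eta)| .
\]
By \eqref{e:der} and the Cauchy--Schwarz inequality,
$-F'(s)\le4\beta^4\sqrt{S_1S_2}$, where
\begin{align*}
S_1&=\sum_{e,f}\E_s\big[H^{\om^{f,a}}(e,f)^2\,
U_e(\om^{f,a})^2\,V_e(\eta^{f,a})^2\big],\\
S_2&=\sum_{e,f}\E_s\big[H^\eta(e,f)^2\,U_f(\om)^2\,V_f(\eta)^2\big].
\end{align*}
Summing over $e$ with \eqref{e:H}, we get $S_2\le F(s)$. Now let $s<1$. Since
$\mathrm{Law}(a,a)\le m_s/(1-s)$, the law of $(\om^{f,a},\eta^{f,a})$ is at
most $(1-s)^{-1}$ times the law of $(\om,\eta)$. Summing this time over $f$
with \eqref{e:H}, we get
\[
S_1\le\frac1{1-s}\sum_{e,f}\E_s\big[H^\om(e,f)^2\,U_e(\om)^2\,V_e(\eta)^2\big]
\le\frac{F(s)}{1-s}.
\]
We have shown that
\[
-F'(s)\le\frac{4\beta^4}{\sqrt{1-s}}\,F(s)\qquad(0\le s<1).
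\]
Thus $s\mapsto F(s)\exp(-8\beta^4\sqrt{1-s})$ is nondecreasing on $[0,1]$, and
comparing its values at $0$ and $1$ concludes the proof.
\end{proof}

\section{The systematic error}\label{s:sys}

We return to $\Z^d$ and prove \eqref{e:sys}.

\begin{theorem}\label{t:sys}
For every integer $t\ge2$, we have $|\sigma_t^2-\sigma^2|\lesssim\mu_d(t)/t$.
\end{theorem}

The proof takes place on the torus $(\Z/L\Z)^d$, $L\ge3$, whose edges
$(x,x+\ee_i)$ are given independent conductances of law $\nu$. Functions and
environments on the torus are identified with their periodic extensions to
$\Z^d$. Let $\zeta(x,x+\ee_i)=\xi\cdot\ee_i$. The \emph{periodic corrector}
$\phi=\phi^\om$ is the potential of the field with data $(\zeta,0)$. In other
words, $\phi$ has zero sum on the torus and
\begin{equation}\label{e:corr}
\sum_{|z|=1}\om_{x,x+z}\big(\xi\cdot z+\phi(x+z)-\phi(x)\big)=0
\qquad\text{for all }x .
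\end{equation}
By uniqueness,
\begin{equation}\label{e:stat}
\phi^{\theta_x\om}(y)=\phi^\om(x+y).
\end{equation}
The following bound is known from \cite{GNO}. We derive it from Theorem
\ref{t:dec} at the end of the section.

\begin{prop}\label{p:corr}
For every $L\ge3$, we have $\E[\phi(0)^2]\lesssim\mu_d(L)$.
\end{prop}

To pass from the corrector to the walk we use reversibility, in the following
standard form.

\begin{lem}\label{l:rev}
Let $\P$ be the i.i.d.\ law or the periodic law, and let $t\ge1$. Under
$\tP_0$, the pairs
\[
\big(\om,(Y(s))_{0\le s\le t}\big)\quad\text{and}\quad
\big(\theta_{Y(t)}\om,(Y(t-s)-Y(t))_{0\le s\le t}\big)
\]
have the same distribution. In particular, $\theta_{Y(t)}\om$ has law $\tP$.
\end{lem}

\begin{proof}
For a nearest-neighbor path $\gamma=(\gamma_0,\dots,\gamma_t)$ with
$\gamma_0=0$, let
\[
w(\om,\gamma)=p(\om)\,\PPo_0\big[(Y(s))_{s\le t}=\gamma\big]
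=\frac{\prod_{s=0}^{t-1}\om_{\gamma_s,\gamma_{s+1}}}
{\prod_{s=1}^{t-1}p_\om(\gamma_s)} .
\]
Set $\hat\gamma_s=\gamma_{t-s}-\gamma_t$. The map $\gamma\mapsto\hat\gamma$ is
an involution, and $w(\theta_{\gamma_t}\om,\hat\gamma)=w(\om,\gamma)$. As $\P$
is translation invariant, every bounded measurable $\Phi$ satisfies
$\E[w(\om,\gamma)\Phi(\theta_{\gamma_t}\om,\hat\gamma)]
=\E[w(\om,\hat\gamma)\Phi(\om,\hat\gamma)]$.
It remains to sum over $\gamma$ and divide by $\E[p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sys}]
Fix $t\ge2$ and take $L=5t$. The weight $p(\om)$ and the first $2t$ steps of
the walk involve only edges of the box $[-2t,2t]^d$, and this box projects
injectively to the torus. We may therefore compute $\sigma_t^2$ and
$\sigma_{2t}^2$ in the periodic environment.

By \eqref{e:corr}, the process
\[
M_s=\xi\cdot Y(s)+R_s,\qquad\text{where }R_s=\phi(Y(s))-\phi(0),
\]
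is a martingale under $\PPo_0$, with $M_0=0$. By \eqref{e:stat}, the
conditional variance of $M_{s+1}-M_s$ is $\kappa(\theta_{Y(s)}\om)$, where
$\kappa(\om)=\EEo_0[M_1^2]$. Lemma \ref{l:rev} then gives
$\tE_0[M_s^2]=s\,\tE[\kappa]$.

The time reversal of Lemma \ref{l:rev}, applied on $[0,s]$, exchanges
$\phi(0)$ with $\phi(Y(s))$ and turns $M_s$ into $-M_s$. Hence
\[
\tE_0\big[M_s\,\phi(Y(s))\big]=-\tE_0\big[M_s\,\phi(0)\big]=0,
\]
the last equality because $\EEo_0[M_s]=0$. So $M_s$ and $R_s$ are orthogonal,
and for $1\le s\le2t$,
\begin{equation}\label{e:exact}
\sigma_s^2=\frac1s\,\tE_0\big[(M_s-R_s)^2\big]
=\tE[\kappa]+\frac1s\,\tE_0[R_s^2].
\end{equation}
By \eqref{e:stat} and Lemma \ref{l:rev}, $\phi(Y(s))$ and $\phi(0)$ have the
same law under $\tP_0$. Proposition \ref{p:corr} thus yields
\[
\tE_0[R_s^2]\le4\,\tE[\phi(0)^2]\le4\beta\,\E[\phi(0)^2]\lesssim\mu_d(t).
\]
Subtracting \eqref{e:exact} for $s=t$ and $s=2t$, we find
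$|\sigma_{2t}^2-\sigma_t^2|\lesssim\mu_d(t)/t$. This bound no longer refers to
the torus and holds for every $t\ge2$. By \eqref{e:KV} and the inequality
$\mu_d(2^kt)\le(k+1)\mu_d(t)$,
\[
|\sigma_t^2-\sigma^2|\le\sum_{k\ge0}\big|\sigma^2_{2^{k+1}t}-\sigma^2_{2^kt}\big|
\lesssim\frac{\mu_d(t)}t\sum_{k\ge0}\frac{k+1}{2^k}
\lesssim\frac{\mu_d(t)}t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:corr}]
We use two fields on the torus. The first is $U=\zeta+\nabla\phi$. The second
is $V=\nabla v$, with data $(0,h)$, where $h=\one_{\{0\}}-L^{-d}$. Thus $v$ is
the Green function with pole at $0$.

\step{1}{Efron--Stein inequality and decoupling.}
By \eqref{e:stat}, $\E[\phi(x)]$ does not depend on $x$. It vanishes, since
$\phi$ has zero sum. The Efron--Stein inequality \cite[Theorem 3.1]{BLM}
states that a square-integrable function of independent variables has variance
at most one half of the sum of the mean squares of its increments under
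resampling of a single variable. With $a$ of law $\nu$ and independent of
$\om$, it gives
\[
\E[\phi(0)^2]\le\frac12\sum_f
\E\Big[\big(\phi^{\om^{f,a}}(0)-\phi^\om(0)\big)^2\Big].
\]
Because $g_f^\om$ has zero sum,
\[
g_f^\om(0)=\la g_f^\om,h\ra=\la\nabla g_f^\om,\om\nabla v\ra
=\la\one_f,\nabla v\ra=V_f(\om).
\]
By \eqref{e:pot} and \eqref{e:comp}, it follows that
$|\phi^{\om^{f,a}}(0)-\phi^\om(0)|\le\beta^2|U_f(\om)V_f(\om)|$. Theorem
\ref{t:dec} now gives
\begin{equation}\label{e:ES}
\E[\phi(0)^2]\lesssim\sum_f\E[U_f^2V_f^2]
\lesssim\Big(\max_f\E[U_f^2]\Big)\,\E\big[\|V\|^2\big].
\end{equation}

\step{2}{Energy estimates.}
Since $\nabla^*\om U=0$, we have $\la\nabla\phi,\om U\ra=0$. Hence
\[
\|U\|^2\le\la U,\om U\ra=\la\zeta,\om\zeta\ra-\la\nabla\phi,\om\nabla\phi\ra
\le\beta L^d .
\]
By \eqref{e:stat}, the $L^d$ translates of an edge $f$ contribute equally to
$\E[\|U\|^2]$. So $\E[U_f^2]\le\beta$ for every $f$.

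Next, let $v_0$ be the solution with zero sum of $\nabla^*\nabla v_0=h$. Then
\[
\|V\|^2\le\la V,\om V\ra=\la v,h\ra=\la V,\nabla v_0\ra ,
\]
so that $\|V\|\le\|\nabla v_0\|$ in every environment. We compute
$\|\nabla v_0\|$ by Fourier series, with $k$ ranging over the nonzero points
of $\Z^d\cap(-L/2,L/2]^d$. Since $|\sin(\pi k_i/L)|\ge2|k_i|/L$,
\[
\|\nabla v_0\|^2=\frac1{L^d}\sum_{k}\frac1{4\sum_{i=1}^d\sin^2(\pi k_i/L)}
\le\frac{L^{2-d}}{16}\sum_k\frac1{|k|^2}
\lesssim L^{2-d}\sum_{r=1}^Lr^{d-3}\lesssim\mu_d(L).
\]
Inserting the two bounds in \eqref{e:ES} proves the proposition.
\end{proof}

\section{The random fluctuations}\label{s:fluc}

It remains to prove \eqref{e:fluc}. In this section the environment is again
i.i.d.\ on $\Z^d$.

\begin{theorem}\label{t:fluc}
There is $c>0$, depending only on $\beta$, such that for all integers
$n,t\ge1$, all $\delta>0$, and either choice of sign,
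\[
\P_0^\otimes\big[\pm(\hat A_n(t)-\sigma_t^2)\ge\delta\big]
\le\exp\big(-n\min\{\delta^2,\delta\}/c\big).
\]
\end{theorem}

The estimator $\hat A_n(t)$ is the average of $n$ independent copies of
\[
Z_t=\frac{p(\om)\,(\xi\cdot Y(t))^2}{t\,\E[p]},
\]
which is nonnegative and has mean $\sigma_t^2$ under $\P_0$. All we need is an
exponential moment that is uniform in $t$.

\begin{lem}\label{l:exp}
There is $\lambda_0\in(0,1]$, depending only on $\beta$, such that
$\E_0[\exp(\lambda_0Z_t)]\le2$ for all $t\ge1$.
\end{lem}

\begin{proof}
We follow \cite{LZ}. Let $\dr(\om)=\EEo_0[\xi\cdot Y(1)]\in[-1,1]$. Under
$\PPo_0$, the process
\[
N_t=\xi\cdot Y(t)-\sum_{s=0}^{t-1}\dr(\theta_{Y(s)}\om)
\]
is a martingale. Azuma's inequality \cite{Az} states that a martingale started
at $0$ with increments bounded by $B$ satisfies
$P[|N_t|\ge r\sqrt t]\le2\exp(-r^2/(2B^2))$ for $r\ge0$. Here we may take
$B=2$. By Lemma \ref{l:rev}, the variable
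\[
\hat N_t=-\xi\cdot Y(t)-\sum_{s=1}^{t}\dr(\theta_{Y(s)}\om)
\]
has the same law as $N_t$ under $\tP_0$. Moreover,
\[
2\,\xi\cdot Y(t)=N_t-\hat N_t+\dr(\om)-\dr(\theta_{Y(t)}\om),
\]
so that $|\xi\cdot Y(t)|\le\max\{|N_t|,|\hat N_t|\}+1$. Using
$1/\beta\le p/\E[p]\le\beta$, we deduce that for all $r\ge0$,
\[
\P_0\big[Z_t\ge\beta(r+1)^2\big]
\le\beta\,\tP_0\big[|\xi\cdot Y(t)|\ge r\sqrt t+1\big]
\le4\beta\exp(-r^2/8).
\]
Thus $Z_t$ has an exponential tail, with constants depending only on $\beta$.
Integrating this tail shows that $\E_0[\exp(\lambda Z_t)]$ tends to $1$ as
$\lambda\downarrow0$, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fluc}]
For $|\lambda|\le\lambda_0$ and $k\ge2$, we have
$|\lambda|^k\le(\lambda/\lambda_0)^2\lambda_0^k$. Expanding the exponential
and applying Lemma \ref{l:exp},
\[
\E_0[\exp(\lambda Z_t)]\le1+\lambda\sigma_t^2+2\lambda^2/\lambda_0^2
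\le\exp\big(\lambda\sigma_t^2+2\lambda^2/\lambda_0^2\big).
\]
By independence and Markov's inequality, for $0\le\lambda\le\lambda_0$,
\[
\P_0^\otimes\big[\pm(\hat A_n(t)-\sigma_t^2)\ge\delta\big]
\le\exp\big(-n(\lambda\delta-2\lambda^2/\lambda_0^2)\big).
\]
Choose $\lambda=\frac14\lambda_0^2\min\{\delta,1\}$. Then
$2\lambda^2/\lambda_0^2\le\lambda\delta/2$, and the claim follows with
$c=8/\lambda_0^2$.
\end{proof}

Theorems \ref{t:sys} and \ref{t:fluc} together prove Theorem \ref{t:main}.

\section{Comments}

The dimension enters the proof only through the Fourier sum for
$\|\nabla v_0\|^2$, which concerns the Laplacian with constant coefficients.
In particular, the logarithm for $d=2$ is that of the Green function of the
simple random walk, and the critical dimension needs no separate treatment.

The argument yields only what Theorem \ref{t:main} requires, namely the second
moment of the corrector. The longer proofs in \cite{GO,GNO,BMN,GQ} also
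control higher moments and apply in more general settings, and \cite{GM}
obtains finer information on the spectral measure of the local drift. None of
this is recovered here. We have also made no attempt to optimize the
dependence of the constants on $\beta/\alpha$.

\end{document}
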